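\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm,includeheadfoot]{geometry}

\theoremstyle{definition}
\newtheorem{condition}{Condition}[section]
\newtheorem{remark}[condition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[condition]{Theorem}
\newtheorem{lemma}[condition]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\De}{\Delta}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\pn}{\stackrel{\P}{\longrightarrow}}

\begin{document}

\title{A short proof of consistency for the universal variance estimator in semimartingale limit theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
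Vetter constructed an estimator for the asymptotic conditional variance of a power variation which is consistent whether the limit is governed by the volatility, by the jumps, or by both. We give a short proof of this theorem in all three regimes. The jumps are cut at a single deterministic level, after which the argument runs in discrete time. It rests on an identity for adding one increment, on the tower property, and on the second moment of a sample drawn without replacement. The proof also shows that the volatility need only be c\`adl\`ag and may jump together with the process.
\end{abstract}

\medskip
\textit{Keywords and Phrases:} Conditional variance; high-frequency observations; It\^o semimartingale; power variation; sampling without replacement

\section{Introduction}

Power variations of a discretely observed It\^o semimartingale satisfy stable central limit theorems, both for continuous paths (\cite{BGJPS}) and in the presence of jumps (\cite{J08}); the standard reference is \cite{JP}. The limits have a random conditional variance, which must be estimated before the theorems can be used for inference.

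One way is to imitate the formula for this variance. \cite{AJ}, for instance, multiply a power of each increment by a local estimate of the squared volatility. Another way is to recompute the original statistic on different sets of increments, so that no formula is needed. The estimators of \cite{MZ} and \cite{CPTV} are of this second kind. \cite{V} showed that they can fail when jumps contribute to the limit, and he introduced an average over subsets of a moving window which does not have this defect. His main result, Theorem 3.10 of that paper, states that this average is consistent for continuous processes, for powers $p>3$ with jumps, and for the quadratic variation.

The only earlier proof known to us is the original one. For continuous processes it uses a smooth truncation of the power function and an approximation of the volatility by continuous processes. For jumps it uses It\^o's formula on unions of intervals, and iterated limits in two jump thresholds and in the number of large jumps. It also relies on independence properties of the Poisson measure in order to treat jump times as fixed. Both parts invoke a variance bound for U-statistics of growing order. The case of the quadratic variation is described as a combination of the two and is not written out.

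We prove all three cases without these devices, and under weaker assumptions. We keep the classical outline, which \cite{V} follows as well: the volatility is frozen locally as in \cite{BGJPS}, and large jumps are isolated and treated by a Taylor expansion as in \cite{J08}. The simplification is that every expectation is taken at deterministic indices. Individual jump times enter only in the last step, which is dominated convergence along a fixed path.

Section \ref{sec:setting} fixes the model. Section \ref{sec:results} states the theorem and explains the argument, Section \ref{sec:conclusion} concludes, and Section \ref{sec:proofs} contains the proof.

\section{Setting}\label{sec:setting}

On a filtered probability space $(\Omega,\F,(\F_t)_{t\ge0},\P)$ let
\begin{multline}\label{model}
X_t=X_0+\int_0^t b_s\,ds+\int_0^t\si_s\,dW_s+\int_0^t\!\!\int\delta(s,z)\Ind_{\{|\delta(s,z)|\le1\}}(\mu-\nu)(ds,dz)\\
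+\int_0^t\!\!\int\delta(s,z)\Ind_{\{|\delta(s,z)|>1\}}\,\mu(ds,dz).
\end{multline}
Here $W$ is a Brownian motion and $\mu$ a Poisson random measure on $\R^+\times\R$, both relative to $(\F_t)$. The compensator of $\mu$ is $\nu(ds,dz)=ds\,\lambda(dz)$ with $\lambda$ $\sigma$-finite, and $\delta$ is predictable. We observe $X$ at the times $j\De_n$, $0\le j\le n$, where $\De_n=1/n$, and we denote its jumps by $\De X_s$. Our only assumption is Condition 2.1 of \cite{V}.

\begin{condition}\label{cond}
The drift $b$ is predictable and locally bounded, and $\si$ is adapted and c\`adl\`ag. For some stopping times $\tau_m\uparrow\infty$ and deterministic functions $\gamma_m\in L^2(\lambda)$ we have $1\wedge|\delta(s,z)|\le\gamma_m(z)$ whenever $s\le\tau_m$.
\end{condition}

For a process $H$ and a set $A\subset\{1,\dots,n\}$ we write
\[
\De_j^nH=H_{j\De_n}-H_{(j-1)\De_n},\qquad H(A)=\sum_{j\in A}\De_j^nH,
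\]
and we shorten $A\setminus\{j\}$ to $A\setminus j$. The interval $((j-1)\De_n,j\De_n]$ is called cell $j$.

\section{Results}\label{sec:results}

\subsection{Conditional variances of power variations}

Let $m_p$ be the $p$-th absolute moment of the standard normal law, and set
\[
V^c(p)=(m_{2p}-m_p^2)\int_0^1|\si_s|^{2p}\,ds,\qquad
V^d(p)=p^2\sum_{0<s\le1}|\De X_s|^{2p-2}\,\frac{\si_{s-}^2+\si_s^2}{2}.
\]
The central limit theorem for $\De_n^{1-p/2}\sum_j|\De_j^nX|^p$ with continuous $X$ has conditional variance $V^c(p)$. The one for $\sum_j|\De_j^nX|^p$ has conditional variance $V^d(p)$ if $p>3$, and $V^c(2)+V^d(2)$ if $p=2$. These theorems and their hypotheses can be found in Chapter 5 of \cite{JP}. They serve only as motivation here.

\subsection{The universal estimator}

Take integers $2\le\ell_n\le k_n\le n$ and the windows $I_i=\{i+1,\dots,i+k_n\}$, $0\le i\le n-k_n$. For a set $J$ of indices, the power of the summed increments is compared with the sum of their powers, either without or with scaling:
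\begin{align}
D_J(H)&=|H(J)|^p-\sum_{j\in J}|\De_j^nH|^p,\label{unscaled}\\
D_J(H)&=(|J|\De_n)^{1-p/2}|H(J)|^p-\De_n^{1-p/2}\sum_{j\in J}|\De_j^nH|^p.\label{scaled}
\end{align}
The two versions agree for $p=2$. The estimator of \cite{V} is
\[
V_n=\frac{n}{\ell_n(\ell_n-1)}\sum_{i=0}^{n-k_n}\binom{k_n}{\ell_n}^{-1}\sum_{J\subset I_i,\ |J|=\ell_n}D_J(X)^2 .
\]

\begin{theorem}\label{main}
Let $X$ satisfy \eqref{model} and Condition \ref{cond}, and let $\ell_n\ge2$, $\ell_n=o(k_n)$ and $k_n=o(n)$.
\begin{itemize}
\item[(a)] If $X$ is continuous, $p>0$, $\ell_n\to\infty$ and $D$ is given by \eqref{scaled}, then $V_n\pn V^c(p)$.
\item[(b)] If $p>3$ and $D$ is given by \eqref{unscaled}, then $V_n\pn V^d(p)$.
\item[(c)] If $p=2$, then $V_n\pn V^c(2)+V^d(2)$.
\end{itemize}
\end{theorem}

\begin{remark}
This contains Theorem 3.10 of \cite{V}. There, part (a) assumes that $\si$ is a positive It\^o semimartingale and that $b$ is c\`adl\`ag; Condition \ref{cond} then holds with $b_{s-}$ in place of $b_s$ and with $\delta=0$. Parts (b) and (c) there assume that $\ell_n\to\infty$ and that $X$ and $\si$ have no common jumps, in which case $(\si_{s-}^2+\si_s^2)/2$ becomes $\si_s^2$. \qed
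\end{remark}

\begin{remark}
Three observations carry the proof in the presence of jumps. Let $f(x)=|x|^p$.
\begin{itemize}
\item[(i)] Adding an increment $x$ to a set with sum $s$ changes $D$ by $f(s+x)-f(s)-f(x)$, which is symmetric in $s$ and $x$. Expanding in $x$ disposes of the small jumps. Expanding in $s$ shows that a large increment contributes $f'(x)s$.
\item[(ii)] We do not condition on a large jump lying in cell $j$. We sum over all $j$, with the squared jumps in that cell as a weight. The increments before and after cell $j$ are then handled by the tower property.
\item[(iii)] The square of $f'(x)s$ is quadratic in the remaining increments, so its average over $J$ can be computed exactly. The result is a local realized variance plus a term of order $\ell_n/k_n$. \qed
\end{itemize}
\end{remark}

\section{Conclusion}\label{sec:conclusion}

The proof explains why the estimator works under jumps. By the identity \eqref{exact} below, averaging over subsets produces to first order a plug-in estimator like that of \cite{AJ}, with triangular weights for the local variance.

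It also separates the two conditions on $\ell_n$. The condition $\ell_n\to\infty$ only identifies the constant in \eqref{contlimit}, and $\ell_n=o(k_n)$ only removes the last term in \eqref{exact}. In particular, \eqref{contlimit} and parts (b) and (c) with $\ell_n=2$ give Theorem 3.8 of \cite{V}, and \eqref{contlimit} with $\ell_n=k_n$ gives his Theorem 3.6 (a). We do not discuss the stable limit of the inconsistent estimator with $\ell_n=k_n$ under jumps.

\section{Proofs}\label{sec:proofs}

By the usual localization (Section 4.4.1 of \cite{JP}) we may assume that $b$, $\si$ and $X$ are bounded and that $|\delta(s,z)|\le\gamma(z)$ for a bounded deterministic $\gamma\in L^2(\lambda)$. We write
\[
k=k_n,\qquad \ell=\ell_n,\qquad h=\ell\De_n,\qquad \E_j=\E[\,\cdot\mid\F_{j\De_n}],
\]
and take $n$ so large that $k\ge3$. Constants $C$ may depend on the above bounds and on the exponents involved, but not on $n$. All constants and $o(\cdot)$ terms are uniform in the indices and index sets.

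The one further result we quote is the Burkholder--Davis--Gundy inequality with jumps, also known as Kunita's inequality (Section 4.4 of \cite{A}; compare Lemma 2.1.5 of \cite{JP}). Let $\phi$ be bounded and progressive, let $\psi$ be predictable with $|\psi|\le\gamma$, and let $M=\int_t^1\phi\,dW+\int_t^1\!\int\psi\,d(\mu-\nu)$. Then, for $r\ge2$,
\begin{equation}\label{bdg}
\E\big[|M|^r\mid\F_t\big]\le C\,\E\Big[\Big(\int_t^1\phi^2ds+\int_t^1\!\!\int\psi^2d\nu\Big)^{r/2}+\int_t^1\!\!\int|\psi|^rd\nu\ \Big|\ \F_t\Big].
\end{equation}

For a family $F=(F_{i,J})$ of random variables, indexed by $0\le i\le n-k$ and $J\subset I_i$ with $|J|=\ell$, put
\[
\|F\|_n^2=\frac{n}{\ell(\ell-1)}\sum_{i}\binom{k}{\ell}^{-1}\sum_{J}F_{i,J}^2 .
\]
Then $\|\cdot\|_n$ is a Euclidean norm for each $\omega$, and $V_n=\|D(X)\|_n^2$. Call $F$ \emph{negligible} if $\|F\|_n\pn0$. By the triangle inequality, adding a negligible family does not change the limit in probability of the norm. Since $\ell\le2(\ell-1)$,
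\begin{equation}\label{crit}
\E\|F\|_n^2\le\frac2n\sum_i\max_J\E\big[(F_{i,J}/h)^2\big].
\end{equation}
In particular, $F$ is negligible if $\E[F_{i,J}^2]=o(h^2)$.

\subsection{Proof of part (a)}

As $X$ is continuous, the jump integrals in \eqref{model} vanish. For nonempty $A\subset I_i$ let
\[
\beta_A=\frac{X(A)}{\sqrt{|A|\De_n}},\qquad \xi_A=\frac{W(A)}{\sqrt{|A|\De_n}},\qquad
w_i=\sup_{0\le u\le k\De_n}|\si_{i\De_n+u}-\si_{i\De_n}|.
\]
The variable $\xi_A$ is standard normal, and each moment of $\beta_A$ is bounded by \eqref{bdg}. We compare
\[
\frac{D_J(X)}{h}=|\beta_J|^p-\frac1\ell\sum_{j\in J}|\beta_{\{j\}}|^p
\qquad\text{with}\qquad
G_J=|\xi_J|^p-\frac1\ell\sum_{j\in J}|\xi_{\{j\}}|^p .
\]
The It\^o isometry gives $\E[(\beta_A-\si_{i\De_n}\xi_A)^2]\le C\theta_i$, where $\theta_i=k\De_n+\E[w_i^2]$. Since $w_{\lfloor nt\rfloor}\to0$ at every continuity point $t\in(0,1)$ of $\si$, dominated convergence yields $n^{-1}\sum_i\theta_i\to0$. By uniform continuity on compact sets, for every $\eta>0$ there is a $C_\eta$ with
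\[
(|x|^p-|y|^p)^2\le\eta\,(1+|x|^{2p+1}+|y|^{2p+1})+C_\eta(x-y)^2,\qquad x,y\in\R .
\]
Apply this to $x=\beta_A$ and $y=\si_{i\De_n}\xi_A$, for $A=J$ and for $A=\{j\}$. Minkowski's inequality gives
\[
\E\big[(D_J(X)/h-|\si_{i\De_n}|^pG_J)^2\big]\le C(\eta+C_\eta\theta_i).
\]
As $\eta$ is arbitrary, \eqref{crit} allows us to replace $D(X)$ by the family $(h|\si_{i\De_n}|^pG_J)$. Its squared norm is
\[
\frac1n\sum_{i=0}^{n-k}|\si_{i\De_n}|^{2p}\,T_i,\qquad T_i=\frac{\ell}{\ell-1}\binom k\ell^{-1}\sum_{J\subset I_i,\ |J|=\ell}G_J^2 .
\]
Each $T_i$ is independent of $\F_{i\De_n}$ and $\F_{(i+k)\De_n}$-measurable, with $\E[T_i^2]\le C$ and mean $c_{p,\ell}=\frac{\ell}{\ell-1}\E[G_J^2]$. Hence the variables $|\si_{i\De_n}|^{2p}(T_i-c_{p,\ell})$ are orthogonal at lags $k$ or more, and their sum divided by $n$ has second moment $O(k/n)$. By convergence of Riemann sums,
\begin{equation}\label{contlimit}
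V_n-c_{p,\ell}\int_0^1|\si_s|^{2p}ds\pn0 .
\end{equation}
If $\ell\to\infty$, the average in $G_J$ tends to $m_p$ in $L^2$, so $c_{p,\ell}\to m_{2p}-m_p^2$. \qed

\subsection{Proof of parts (b) and (c)}

From now on $p=2$ or $p>3$, $f(x)=|x|^p$, and $D$ is given by \eqref{unscaled}. As in Section 5.1 of \cite{JP}, put $g(x,y)=f(x+y)-f(x)-f(y)-f'(x)y$. For $j\in J$, $x=\De_j^nH$ and $s=H(J\setminus j)$ we have
\begin{equation}\label{addone}
D_J(H)-D_{J\setminus j}(H)=f'(s)x+g(s,x)=f'(x)s+g(x,s).
\end{equation}
If $p=2$, then $g=0$. If $p>3$, Taylor's formula for $f'$ and $g(0,y)=0$ give
\begin{equation}\label{taylor}
|\partial_xg(x,y)|\le C(|x|^{p-3}y^2+|y|^{p-1}),\qquad |g(x,y)|\le C(|x|^{p-2}y^2+|x||y|^{p-1}).
\end{equation}

\subsubsection{Moment bounds}

Set $\eps=(k\De_n)^{1/5}\to0$, and call a jump \emph{large} if $|\De X_s|>\eps$. Let $Y$ be $X$ minus the sum of its large jumps. Then $Y=X_0+X^c+Z$, where
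\[
X^c_t=\int_0^t\si_s\,dW_s,\qquad Z_t=\int_0^tb^n_s\,ds+\int_0^t\!\!\int\delta\,\Ind_{\{|\delta|\le\eps\}}\,d(\mu-\nu),
\]
and $b^n=b-\int\delta\,\Ind_{\{\eps<|\delta|\le1\}}\,d\lambda$ is bounded by $C/\eps$. We write $x_j,y_j,x_j^c,z_j$ for the increments of $X,Y,X^c,Z$ over cell $j$.

Let $A\subset\{j+1,\dots,n\}$ with $|A|\le k$, so that $t=|A|\De_n\le\eps^5$. For $r\ge2$,
\begin{equation}\label{mom}
\E_j|Y(A)|^r\le Ct\eps^{r-2},\qquad \E_j[Z(A)^2]\le t\eta_n,\qquad |\E_jY(A)|=|\E_jZ(A)|\le Ct/\eps,
\end{equation}
where $\eta_n=C\eps^3+2\int(\gamma\wedge\eps)^2d\lambda\to0$. Indeed, restrict the integrands to the cells in $A$. The drift contributes at most $Ct/\eps$, which is the third bound. The second follows from the It\^o isometry. For the first, \eqref{bdg} gives $C(t^r\eps^{-r}+t^{r/2}+t\eps^{r-2})$, and the last term dominates because $t\le\eps^2$.

Large jumps occur only at points of the Poisson process $\mu([0,\cdot]\times\{\gamma>\eps\})$, whose rate is $\Lambda\le C\eps^{-2}$. Let $\Omega_n$ be the event that any two large jumps in $[0,1]$ are more than $k\De_n$ apart. Counting pairs of points gives
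\[
\P(\Omega_n^c)\le\Lambda^2k\De_n\le C\eps\to0 .
\]

Finally, let $v_j$ be the sum of the squared jumps of $X$ in cell $j$. It satisfies $\E_{j-1}v_j\le C\De_n$. The next lemma uses nothing but successive conditioning.

\begin{lemma}\label{split}
Let $r\ge1$ and let $K$ be a constant. If $S^-$ is $\F_{(j-1)\De_n}$-measurable, $\E|S^-|^r\le K$ and $\E_j|S^+|^r\le K$, then $\E[v_j|S^-+S^+|^r]\le CK\De_n$. In particular, for $j\notin A$, $|A|\le k$ and $r\ge2$,
\begin{equation}\label{weighted}
\E\big[v_j|Y(A)|^r\big]\le C|A|\De_n^2\,\eps^{r-2}.
\end{equation}
\end{lemma}

\begin{proof}
Both $\E[v_j|S^-|^r]=\E[|S^-|^r\,\E_{j-1}v_j]$ and $\E[v_j|S^+|^r]=\E[v_j\,\E_j|S^+|^r]$ are at most $CK\De_n$. For \eqref{weighted}, split $A$ into the indices below and above $j$ and use \eqref{mom}.
\end{proof}

\subsubsection{The small jumps}

\begin{lemma}\label{small}
If $p>3$, then $D(Y)$ is negligible. If $p=2$, then $D(Y)-D(X^c)$ is negligible.
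\end{lemma}

\begin{proof}
Let $\zeta_j$, $j\in J$, be square integrable and $\F_{j\De_n}$-measurable. Since martingale differences are orthogonal,
\[
\E\Big[\Big(\sum_{j\in J}\zeta_j\Big)^2\Big]\le2\ell\max_j\E[\zeta_j^2]+2\ell^2\max_j\E\big[(\E_{j-1}\zeta_j)^2\big].
\]
By \eqref{crit} it therefore suffices to write each member of the family as such a sum, with $\E[\zeta_j^2]=o(h\De_n)$ and $\E[(\E_{j-1}\zeta_j)^2]=o(\De_n^2)$. We add the elements of $J$ in increasing order and use the first form of \eqref{addone}. Put $J_j=\{u\in J:u<j\}$ and $S_j=Y(J_j)$.

For $p>3$ we get $D_J(Y)=\sum_{j\in J}\zeta_j$ with $\zeta_j=f'(S_j)y_j+g(S_j,y_j)$. By \eqref{taylor} and \eqref{mom},
\begin{align*}
\E[\zeta_j^2]&\le C\,\E\big[|S_j|^{2p-2}y_j^2+|S_j|^{2p-4}y_j^4+S_j^2|y_j|^{2p-2}\big]\le Ch\De_n\eps^{2p-4},\\
\E\big[(\E_{j-1}\zeta_j)^2\big]&\le C\De_n^2\,\E\big[|S_j|^{2p-2}\eps^{-2}+|S_j|^{2p-4}+S_j^2\eps^{2p-6}\big]\le Ch\De_n^2\eps^{2p-6}.
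\end{align*}
For $p=2$ we get $D_J(Y)-D_J(X^c)=\sum_{j\in J}\zeta_j$ with $\zeta_j=2S_jz_j+2Z(J_j)x_j^c$. By \eqref{mom},
\[
\E[\zeta_j^2]\le Ch\De_n\eta_n,\qquad \E\big[(\E_{j-1}\zeta_j)^2\big]\le Ch\De_n^2\eps^{-2}\le C\De_n^2\eps^3. \qedhere
\]
\end{proof}

\subsubsection{The large jumps}

Set
\[
d_j=f'(x_j)-f'(y_j),\qquad L_J=\sum_{j\in J}d_j\,Y(J\setminus j).
\]
On $\Omega_n$ each window contains at most one $j$ with $x_j\ne y_j$, and $x_j-y_j$ is then a single jump of the bounded process $X$. Consequently
\begin{equation}\label{onomega}
|x_j|+|y_j|\le C,\qquad (x_j-y_j)^2\le v_j,\qquad d_j^2\le Cv_j\qquad\text{on }\Omega_n .
\end{equation}

\begin{lemma}\label{linear}
The family $R=D(X)-D(Y)-L$ is negligible.
\end{lemma}

\begin{proof}
We work on $\Omega_n$. If no cell in $J$ contains a large jump, then $R_J=0$. Otherwise exactly one cell $j\in J$ does, and $X$ and $Y$ have the same increments on $J\setminus j$. The second form of \eqref{addone} then gives $R_J=g(x_j,s)-g(y_j,s)$ with $s=Y(J\setminus j)$. This vanishes for $p=2$. For $p>3$, the mean value theorem with \eqref{taylor} and \eqref{onomega}, followed by \eqref{weighted}, yields
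\[
\E[R_J^2\Ind_{\Omega_n}]\le C\sum_{j\in J}\E\Big[v_j\big(|Y(J\setminus j)|^4+|Y(J\setminus j)|^{2p-2}\big)\Big]\le Ch^2\eps^2 .
\]
The claim follows from \eqref{crit} and $\P(\Omega_n)\to1$.
\end{proof}

\begin{lemma}\label{limit}
We have $\|L\|_n^2\pn V^d(p)$.
\end{lemma}

\begin{proof}
On $\Omega_n$ we have $L_J^2=\sum_{j\in J}d_j^2\,Y(J\setminus j)^2$. We average over $J$ by the textbook computation for sampling without replacement (Chapter 2 of \cite{C}). A uniformly chosen $\ell$-subset of $I_i$ contains two given indices with probability $\frac{\ell(\ell-1)}{k(k-1)}$. For three given indices this is multiplied by $\rho=\frac{\ell-2}{k-2}$, which tends to zero. Expanding the square, we obtain on $\Omega_n$
\begin{equation}\label{exact}
\|L\|_n^2=\frac{n}{k(k-1)}\sum_{i=0}^{n-k}\sum_{j\in I_i}d_j^2\,Q_{ij},\qquad
Q_{ij}=(1-\rho)\sum_{u\in I_i\setminus j}y_u^2+\rho\,Y(I_i\setminus j)^2 .
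\end{equation}

Next we replace $Q_{ij}$ by $\Gamma(I_i\setminus j)$, where $\Gamma_t=\int_0^t\si_s^2\,ds$. Write
\[
y_u^2-\De_u^n\Gamma=z_u(y_u+x_u^c)+\big((x_u^c)^2-\De_u^n\Gamma\big).
\]
By \eqref{mom} and the Cauchy--Schwarz inequality, $\E_{u-1}|z_u(y_u+x_u^c)|\le C\De_n\sqrt{\eta_n}$. The second term is a martingale difference, with conditional variance at most $C\De_n^2$ by \eqref{bdg}. So Lemma \ref{split} applies to the sums of $y_u^2-\De_u^n\Gamma$ over the $u\in I_i$ below and above $j$, with $r=1$ and $K=Ck\De_n(\sqrt{\eta_n}+k^{-1/2})$. The terms carrying the factor $\rho$ are bounded by \eqref{weighted} with $r=2$. Together,
\[
\E\big[v_j\,|Q_{ij}-\Gamma(I_i\setminus j)|\big]\le Ck\De_n^2\big(\sqrt{\eta_n}+k^{-1/2}+\rho\big)=o(k\De_n^2).
\]
There are at most $nk$ pairs $(i,j)$ in \eqref{exact}, and $d_j^2\le Cv_j$ on $\Omega_n$. Hence
\[
\|L\|_n^2=\sum_{j=1}^nd_j^2\,\bar c_j+o_\P(1),\qquad \bar c_j=\frac{n}{k(k-1)}\sum_{i:\,j\in I_i}\Gamma(I_i\setminus j)\le C .
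\]

The rest is pathwise. With $j(s)=\lceil ns\rceil$, the sum $\sum_jd_j^2\bar c_j$ agrees on $\Omega_n$ with
\begin{equation}\label{pathwise}
\sum_{0<s\le1}\Ind_{\{|\De X_s|>\eps\}}\big(f'(x_{j(s)})-f'(x_{j(s)}-\De X_s)\big)^2\,\bar c_{j(s)} .
\end{equation}
For $k\le j\le n-k$, counting the windows which contain both $j$ and $j+m$ gives
\[
\bar c_j=\sum_{0<|m|<k}\frac{k-|m|}{k(k-1)}\cdot\frac{\De_{j+m}^n\Gamma}{\De_n},
\]
and the weights on either side of $j$ add up to $1/2$. For each $s\in(0,1)$ the c\`adl\`ag property therefore gives $\bar c_{j(s)}\to(\si_{s-}^2+\si_s^2)/2$, as well as $x_{j(s)}\to\De X_s$. Almost surely there is no jump at time $1$. The terms of \eqref{pathwise} are bounded by $C|\De X_s|^2$, which is summable. By dominated convergence, \eqref{pathwise} tends to $V^d(p)$ almost surely.
\end{proof}

\subsubsection{End of the proof}

If $p>3$, then $D(X)-L$ is negligible by Lemmas \ref{small} and \ref{linear}, and Lemma \ref{limit} proves (b).

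Let $p=2$, and let $\chi_J$ be the indicator that some cell in $J$ contains a large jump. We have $\E\chi_J\le\Lambda h\le C\eps^3$, and $\E[D_J(X^c)^4]\le Ch^4$ by \eqref{bdg} and Minkowski's inequality. The Cauchy--Schwarz inequality and \eqref{crit} show that $\chi D(X^c)$ is negligible. By Lemmas \ref{small} and \ref{linear}, we may thus replace $D(X)$ by $(1-\chi)D(X^c)+L$. These two families are orthogonal, because $L_J=0$ whenever $\chi_J=0$. Part (a), applied to $X^c$, and Lemma \ref{limit} now give
\[
\|(1-\chi)D(X^c)+L\|_n^2=\|D(X^c)\|_n^2-\|\chi D(X^c)\|_n^2+\|L\|_n^2\pn V^c(2)+V^d(2).
\]
This proves (c). \qed

\end{document}
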